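\documentclass[11pt]{article}
\usepackage[top=99pt, bottom=75pt, left=72pt, right=70pt]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\XL}{X_{\mathrm{left}}}
\newcommand{\XR}{X_{\mathrm{right}}}
\newcommand{\PL}{\Pi_{\mathrm{left}}}
\newcommand{\PR}{\Pi_{\mathrm{right}}}
\newcommand{\op}{\operatorname}

\title{Twisted reflection vectors and Hankel's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cruz Morales and Milanov which expresses the Stokes matrix and the central connection matrix of a semisimple Frobenius manifold through its twisted reflection vectors. The twisted periods are written as a single Hankel integral. Rescaling the contour yields the reflection vectors, and two residues yield the twisted intersection pairing.
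\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Semisimple Frobenius manifolds}

Consider a smooth projective variety $X$ whose big quantum cohomology is convergent and semisimple. The Dubrovin conjecture \cite{Du98}, as refined in \cite{GGI,CDG}, predicts that the monodromy data of the quantum connection come from a full exceptional collection in $D^b(X)$. Milanov and Xia \cite{MX} proposed a similar description of the reflection vectors of the second structure connection. Cruz Morales and Milanov linked the two predictions by an explicit dictionary between the two sets of data (see \cite{CM}, Theorem 1.4.1 for quantum cohomology and Theorem 2.6.1 for Frobenius manifolds). Our purpose is to give a short proof of this dictionary in its general form. We begin with the definitions, keeping the conventions of \cite{CM}.

Let $M$ be a semisimple Frobenius manifold and $H$ its space of flat vector fields, with basis $\phi_1,\dots,\phi_N$ and Frobenius pairing $(\ ,\ )$. We write ${}^T$ for the adjoint with respect to this pairing. Fix a point $t\in M$ at which the operator $\E:=E\bullet_t$ of multiplication by the Euler vector field has distinct eigenvalues $u_1,\dots,u_N$. The point $t$ will never vary, so we omit it from the notation. The grading operator $\theta$ and the normalized idempotents $\psi_1,\dots,\psi_N$ satisfy
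\[
\theta^T=-\theta,\qquad \E^T=\E,\qquad \E\psi_i=u_i\psi_i,\qquad (\psi_i,\psi_j)=\delta_{ij}.
\]

\subsection{The Dubrovin connection}\label{sec:dc}

In the $z$-direction the Dubrovin connection is the differential equation
\begin{equation}\label{qde}
z\partial_z J=(\theta-z^{-1}\E)J .
\end{equation}
As in \cite{CM}, we assume given a calibration for which $\theta$ is a {\em Hodge grading operator}. This is a fundamental solution
\[
Y(z)=S(z)z^\theta z^{-\rho},\qquad S(z)=\sum_{k\geq 0}S_kz^{-k},\qquad S_0=1,
\]
where $S(-z)^TS(z)=1$, the operator $\theta$ is diagonalizable, $\rho$ is nilpotent, and $[\theta,\rho]=-\rho$. Quantum cohomology has such a calibration, with $H=H^*(X,\CC)$ and $\rho=c_1(X)\cup$. The {\em Euler pairing} on $H$ is
\[
\langle a,b\rangle:=\frac{1}{2\pi}\,(a,e^{\pi\ii\theta}e^{\pi\ii\rho}b),\qquad \ii:=\sqrt{-1}.
\]

Fix an {\em admissible direction} $\eta=e^{\ii\alpha}$, $-\frac{\pi}{2}<\alpha\leq\frac{3\pi}{2}$, that is, one which is parallel to none of the differences $u_i-u_j$ $(i\neq j)$. The line $\ell=\ii\eta\RR$ has positive half $\ell_+:=-\ii\eta\RR_{>0}$, and it bounds the half-planes $\PL\ni\eta$ and $\PR\ni-\eta$. We number the eigenvalues in the {\em lexicographical order}:
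\begin{equation}\label{order}
\op{Re}(u_1/z)<\cdots<\op{Re}(u_N/z),\qquad z\in\ell_+ .
\end{equation}
The definition of the monodromy data rests on the following classical theorem (see \cite{BJL79}, Theorem A; \cite{Du99}, Lecture 4; or \cite{GGI}, Section 2.5). For some $\epsilon\in(0,1)$, equation \eqref{qde} has fundamental solutions $\XL(z),\XR(z):\CC^N\to H$ on the sectors obtained by widening $\PL$, respectively $\PR$, by the angle $\epsilon$ on both sides, such that
\begin{equation}\label{asympt}
e^{-u_i/z}\XL(z)e_i\to\psi_i,\qquad e^{-u_i/z}\XR(z)e_i\to\psi_i\qquad (z\to 0)
\end{equation}
uniformly in these sectors. Here $e_1,\dots,e_N$ is the standard basis of $\CC^N$. The {\em Stokes matrix} $V_+$ and the {\em central connection matrix} $C:H\to\CC^N$ are defined by
\begin{equation}\label{data}
\XL(z)=\XR(z)V_+\quad (z\in\ell_+),\qquad\quad
\XL(z)=Y(z)C^{-1}\quad \big(|\arg z-\alpha|\leq\tfrac{\pi}{2}\big).
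\end{equation}
We write $C\phi_j=\sum_iC_{ij}e_i$.

\subsection{Twisted reflection vectors}\label{sec:rv}

For $m\in\CC$, the second structure connection in the $\lambda$-direction is the Fuchsian equation
\begin{equation}\label{ssc}
(\lambda-\E)\,\partial_\lambda I=(\theta-m-\tfrac12)\,I .
\end{equation}
The {\em twisted periods} are given by its operator-valued solution (see \cite{Mi})
\begin{equation}\label{periods}
I^{(m)}(\lambda):=\sum_{k\geq 0}(-1)^kS_k\,\widetilde I^{(m+k)}(\lambda),\qquad
\widetilde I^{(m)}(\lambda):=e^{-\rho\partial_\lambda\partial_m}
\Big(\frac{\lambda^{\theta-m-1/2}}{\Gamma(\theta-m+\frac12)}\Big).
\end{equation}
Being a formal solution at a Fuchsian point, the series converges for $|\lambda|>\max|u_i|$. We take the principal branch of $\log\lambda$ at a real base point $\lambda^\circ>\max|u_i|$ and continue analytically along paths. We see from \eqref{periods} that $\partial_\lambda I^{(m)}=I^{(m+1)}$ and that $I^{(m)}(\lambda)\lambda^{m+1/2-\theta}\to 1/\Gamma(\theta-m+\frac12)$ as $\lambda\to+\infty$. In particular, $I^{(m)}$ is invertible for $\op{Re}m\ll0$. The {\em twisted intersection pairing} is
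\[
h_m(a,b):=\big(I^{(m)}(\lambda)a,\,(\lambda-\E)I^{(-m)}(\lambda)b\big).
\]

Suppose that $m\notin\frac12+\ZZ$. The residue of \eqref{ssc} at $u_i$ is the operator $A_i:v\mapsto(\psi_i,(\theta-m-\frac12)v)\psi_i$. It has rank one, and its non-zero eigenvalue is $-m-\frac12\notin\ZZ$ because $(\psi_i,\theta\psi_i)=0$. By the Frobenius method (see \cite{CL}, Chapter 4), the solutions of \eqref{ssc} near $u_i$ are
\begin{equation}\label{local}
G(\lambda)\big(v+c\,(\lambda-u_i)^{-m-1/2}\psi_i\big),\qquad v\in\ker A_i,\quad c\in\CC,
\end{equation}
where $G$ is holomorphic and $G(u_i)=1$. Choose a path from $\lambda^\circ$ to $u_i$ and a branch of $\log(\lambda-u_i)$ at its end. The corresponding {\em twisted reflection vector} is the vector $\beta(m)\in H$ whose period $I^{(m)}\beta(m)$, continued along the path, is the solution \eqref{local} with
\begin{equation}\label{refl}
v=0,\qquad c=\frac{\sqrt{2\pi}}{\Gamma(\frac12-m)} .
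\end{equation}
Applying $\partial_\lambda$ turns this condition for $m$ into the same condition for $m+1$. Since a twisted period is by definition the whole sequence $I^{(m+k)}\beta$ $(k\in\ZZ)$, the condition is imposed on all of its terms. It then determines $\beta(m)$ uniquely, even if $I^{(m)}$ itself is not invertible.

\subsection{The monodromy data in terms of reflection vectors}

The direction $\eta$ determines paths $C_1(\eta),\dots,C_N(\eta)$. The path $C_i(\eta)$ follows the circle $|\lambda|=\lambda^\circ$ from $\arg\lambda=0$ to $\arg\lambda=\alpha-\frac\pi2$, proceeds anti-clockwise until it meets the ray $u_i+\eta\RR_{>0}$, and descends along this ray to $u_i$. Thus, far out on the ray, the periods are given by \eqref{periods} with $\arg\lambda$ close to $\alpha$. Let $\beta_i(m)$ be the twisted reflection vector for the path $C_i(\eta)$ and the branch $\arg(\lambda-u_i)=\alpha$.

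\begin{theorem}[Cruz Morales--Milanov]\label{thm:main}
In the above setting, put $q:=e^{\pi\ii m}$.
\begin{enumerate}
\item[a)] The vectors $\beta_i:=\beta_i(m)$ do not depend on $m$. They form a basis of $H$ in which $\langle\beta_i,\beta_i\rangle=1$ and $\langle\beta_i,\beta_j\rangle=0$ for $i>j$.
\item[b)] For all $m\in\CC$ and $a,b\in H$ we have $h_m(a,b)=q\langle a,b\rangle+q^{-1}\langle b,a\rangle$.
\item[c)] The Stokes matrix is given by $(V_+^{-1})_{ij}=\langle\beta_i,\beta_j\rangle$.
\item[d)] The central connection matrix is given by $C_{ij}=\frac{1}{\sqrt{2\pi}}(\beta_i,\phi_j)$.
\end{enumerate}
\end{theorem}

The proof occupies Section \ref{sec:proof}. In Section \ref{sec:conj} we recall, for completeness, how the reformulation of the Dubrovin conjecture follows.

We close the introduction with a comparison to earlier work. The proof in \cite{CM} adapts the method of Balser--Jurkat--Lutz \cite{BJL81} and Dubrovin \cite{Du99,Du04} (see also Guzzetti \cite{Gu}), in which $\XL$ and $\XR$ are Laplace integrals of periods. It introduces the $h_m$-dual basis to the $\beta_i(m)$, proves wall-crossing formulas for this basis and for its Laplace integrals, compares different values of $m$ by an Euler transform, and reaches $C$ by Fourier inversion. Part b) and the independence of $m$ come out at the end. We need none of these steps, because we transform in the opposite direction. We take the formula in d) as the definition of a vector, visibly independent of $m$, and check \eqref{refl} by computing one limit. Part b) is proved separately, without using semisimplicity.

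The tools are classical. Laplace-type integrals relating \eqref{qde} and \eqref{ssc} are studied in \cite{BJL81,Sch,Du04}, and an integral over a loop in a sector of opening greater than $\pi$ is the Borel transform of summability theory (see \cite{Ba}, Chapter 5). Section \ref{sec:stokes} is the known description of the Stokes matrix as a Gram matrix (see \cite{Du99}, Lecture 4, and \cite{GGI}, Section 2), a version of which is also used in \cite{CM}. The case $m=0$ of b) was known before \cite{CM} (see \cite{MX}). Our proof of b) localizes a double integral at the intersection points of two contours, in the spirit of the twisted period relations of Cho--Matsumoto \cite{ChM} and of Bertola's evaluation of the bilinear concomitant \cite{Be}. What we add is the observation that one contour serves both the series \eqref{periods} and the asymptotics \eqref{asympt}, and that the whole theorem can be read off from the resulting integral.

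\section{Twisted periods as Hankel integrals}\label{sec:proof}

\subsection{The dual fundamental solution}

On the Riemann surface of $\log x$ put
\[
Z(x):=S(-1/x)\,x^{-\theta}x^{-\rho}.
\]
We always take $\log(1/x)=-\log x$. Note that $[\theta,\rho]=-\rho$ gives
\begin{equation}\label{comm}
x^\theta\rho\,x^{-\theta}=x^{-1}\rho,\qquad\text{in particular}\qquad e^{\pi\ii\theta}\rho=-\rho\,e^{\pi\ii\theta}.
\end{equation}

\begin{lemma}\label{le:Z}
There is a constant $K>0$ such that $\|S_k\|\leq K^k/k!$ for all $k$. Furthermore,
\begin{align}
x\partial_xZ(x)&=-(\theta+x\E)Z(x),\label{Z-ode}\\
(Z(x)a,\,Y(1/x)b)&=(a,b),\label{Z-dual}\\
(Z(x)a,\,Z(e^{-\pi\ii}x)b)&=2\pi\langle a,b\rangle.\label{Z-euler}
\end{align}
\end{lemma}
\begin{proof}
Substituting $Y$ into \eqref{qde} and using \eqref{comm} we get
\[
kS_k+[\theta,S_k]=\E S_{k-1}-S_{k-1}\rho .
\]
Hence $\|S_k\|\leq\op{const}\cdot\|S_{k-1}\|/k$ for large $k$, which proves the estimate. The relation $S(-z)^TS(z)=1$ gives $S_1^T=S_1$, so $\rho=\E-S_1-[\theta,S_1]$ is self-adjoint. Now \eqref{Z-dual} follows from $S(-z)^TS(z)=1$, $\theta^T=-\theta$, and $\rho^T=\rho$. Finally, by \eqref{comm},
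\[
Z(e^{-\pi\ii}x)=S(1/x)\,x^{-\theta}e^{\pi\ii\theta}x^{-\rho}e^{\pi\ii\rho}=Y(1/x)\,e^{\pi\ii\theta}e^{\pi\ii\rho}.
\]
This identity turns \eqref{qde} into \eqref{Z-ode} and \eqref{Z-dual} into \eqref{Z-euler}.
\end{proof}

\subsection{The integral formula}

Let $\Sigma$ be the sector $|\arg x+\alpha|<\frac\pi2+\epsilon$. From now on, this inequality fixes the branch of $\log x$. Let $\gamma\subset\Sigma$ be the contour
\[
x(s)=\eta^{-1}(1+\ii s-\epsilon|s|),\qquad s\in\RR,
\]
oriented by increasing $s$ (see Figure \ref{fig}). Let $\Omega$ be the set of points $\lambda=u+r\eta$ with $|u|<\lambda^\circ$ and $r>2(K+\lambda^\circ)/\epsilon$, equipped with the branch $|\arg\lambda-\alpha|<\frac\pi2$. It contains the far part of each ray $u_i+\eta\RR_{>0}$. For $\lambda\in\Omega$ and $x=x(s)$ we have
\begin{equation}\label{decay}
|e^{\lambda x}|\sum_{k\geq0}\|S_k\|\,|x|^k\ \leq\ \exp\big(r(1-\epsilon|s|)+(K+\lambda^\circ)(1+2|s|)\big),
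\end{equation}
which decays exponentially as $|s|\to\infty$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[gray] (-2.2,0)--(2.2,0);
\draw[gray] (0,-2.8)--(0,2.8);
\draw[thick,->] (-0.62,-2.7)--(1,0)--(-0.62,2.7);
\draw[thick,dashed] (0.62,2.7)--(-1,0)--(0.62,-2.7);
\fill (0,0) circle (1.5pt);
\fill (0,1.667) circle (2.5pt);
\fill (0,-1.667) circle (2.5pt);
\node at (0.22,-0.3) {$0$};
\node at (0.65,1.667) {$x_+$};
\node at (0.65,-1.667) {$x_-$};
\node at (1.05,0.6) {$\gamma$};
\node at (-1.25,0.6) {$-\gamma$};
\end{tikzpicture}
\caption{The contours $\gamma$ and $-\gamma$ for $\eta=1$}\label{fig}
\end{figure}

\begin{proposition}\label{prop:hankel}
For all $m\in\CC$ and $\lambda\in\Omega$,
\begin{equation}\label{hankel}
I^{(m)}(\lambda)=\frac{1}{2\pi\ii}\int_\gamma e^{\lambda x}x^{m-1/2}Z(x)\,dx .
\end{equation}
\end{proposition}
\begin{proof}
Hankel's formula for the reciprocal Gamma function reads
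\begin{equation}\label{gamma}
\frac{\lambda^{\nu-1}}{\Gamma(\nu)}=\frac{1}{2\pi\ii}\int_\gamma e^{\lambda x}x^{-\nu}dx,\qquad\nu\in\CC .
\end{equation}
It holds for $\lambda\in\eta\RR_{>0}$, and therefore on $\Omega$. Put $\nu=\theta-m+\frac12$ and apply $e^{-\rho\partial_\lambda\partial_m}$. Under the integral $\partial_\lambda\partial_m$ is multiplication by $x\log x$, and $e^{-\rho x\log x}x^{-\theta}=x^{-\theta}x^{-\rho}$ by \eqref{comm}. We get
\[
\widetilde I^{(m)}(\lambda)=\frac{1}{2\pi\ii}\int_\gamma e^{\lambda x}x^{m-1/2}x^{-\theta}x^{-\rho}\,dx .
\]
Replace $m$ by $m+k$, multiply by $(-1)^kS_k$, and sum over $k$. By \eqref{decay} the sum may be taken under the integral.
\end{proof}

\begin{remark}
Formula \eqref{hankel} also shows why $I^{(m)}$ solves \eqref{ssc}: by \eqref{Z-ode}, the difference of the two sides is $\frac{1}{2\pi\ii}\int_\gamma d\big(e^{\lambda x}x^{m+1/2}Z(x)\big)=0$.\qed
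\end{remark}

\subsection{The Stokes matrix and the Euler pairing}\label{sec:stokes}

Define a basis $b_1,\dots,b_N$ of $H$ by $(b_i,\phi_j)=\sqrt{2\pi}\,C_{ij}$, or equivalently by
\begin{equation}\label{b}
(b_i,C^{-1}e_j)=\sqrt{2\pi}\,\delta_{ij}.
\end{equation}

\begin{lemma}\label{le:stokes}
We have
\begin{equation}\label{Zb}
Z(x)b_i=\sqrt{2\pi}\,\XR(-1/x)e_i,\qquad x\in\Sigma .
\end{equation}
The matrix $(\langle b_i,b_j\rangle)$ equals $V_+^{-1}$, and it is upper-triangular with unit diagonal.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{orth}
(\XR(-z)e_i,\,\XL(z)e_j)=\delta_{ij},\qquad z\in\PL\cup\ell_+ .
\end{equation}
The left side is constant by \eqref{qde}, and it equals $e^{(u_j-u_i)/z}(\delta_{ij}+o(1))$ as $z\to0$. This settles the case $i=j$. If $i\neq j$, then $\op{Re}((u_j-u_i)/z)$ has opposite signs on the two halves of $\ell$. It is therefore negative on some ray in $\PL$, and the constant is $0$.

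On the other hand, \eqref{data}, \eqref{Z-dual}, and \eqref{b} give $(Z(1/z)b_i,\XL(z)e_j)=\sqrt{2\pi}\,\delta_{ij}$ for $z\in\PL$. Comparing with \eqref{orth} we get \eqref{Zb} for $1/x\in\PL$, and hence on all of $\Sigma$.

Now let $z\in\ell_+$ and $x=1/z$, so that $\arg x=\frac\pi2-\alpha$. Both $x$ and $e^{-\pi\ii}x$ lie in $\Sigma$. By \eqref{Z-euler} and \eqref{Zb},
\[
\langle b_i,b_j\rangle=(\XR(-z)e_i,\,\XR(z)e_j).
\]
Substituting $\XR(z)=\XL(z)V_+^{-1}$ and using \eqref{orth}, we find that this is $(V_+^{-1})_{ij}$. By \eqref{asympt} it is also $e^{(u_j-u_i)/z}(\delta_{ij}+o(1))$. As $z\to0$ along $\ell_+$, this tends to $1$ for $i=j$ and, by \eqref{order}, to $0$ for $i>j$.
\end{proof}

\begin{remark}
The proof of \eqref{orth} uses \eqref{asympt} only along rays inside the two open half-planes. Since \eqref{orth} determines each solution from the other, these weaker asymptotics already characterize $\XL$ and $\XR$. In particular, they are the solutions denoted by $X(-\eta,t,z)$ and $X(\eta,t,z)$ in \cite{CM}.\qed
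\end{remark}

\subsection{Reflection vectors and the central connection matrix}

Together with \eqref{b} and Lemma \ref{le:stokes}, the next statement proves parts a), c), and d) of Theorem \ref{thm:main}.

\begin{proposition}
We have $\beta_i(m)=b_i$ for all $m\notin\frac12+\ZZ$.
\end{proposition}
\begin{proof}
We must show that $I^{(m)}b_i$ satisfies \eqref{refl}. This condition passes from $m$ to $m+1$, so we may assume that $\op{Re}m<-\frac12$.

By \eqref{Zb} and \eqref{asympt}, the function $f(x):=e^{u_ix}Z(x)b_i$ is bounded on $\{x\in\Sigma:|x|\geq\frac12\}$ and tends to $\sqrt{2\pi}\,\psi_i$ as $x\to\infty$. For large $r>0$, formula \eqref{hankel} says that
\[
I^{(m)}(u_i+r\eta)\,b_i=\frac{1}{2\pi\ii}\int_\gamma e^{r\eta x}x^{m-1/2}f(x)\,dx .
\]
Since $f$ is bounded and $|e^{r\eta x(s)}|=e^{r(1-\epsilon|s|)}$, the integral converges and is analytic for {\em all} $r>0$. Hence it gives the continuation of the period along $C_i(\eta)$, all the way to $u_i$.

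Let $r<1$. The contour $r^{-1}\gamma$ is a translate of $\gamma$, and the integrand decays exponentially in the region of $\Sigma$ between them. We move $\gamma$ to $r^{-1}\gamma$ and substitute $x=y/r$. By dominated convergence and \eqref{gamma} with $\lambda=\eta$,
\[
(r\eta)^{m+1/2}\,I^{(m)}(u_i+r\eta)\,b_i
=\frac{\eta^{m+1/2}}{2\pi\ii}\int_\gamma e^{\eta y}y^{m-1/2}f(y/r)\,dy
\ \longrightarrow\ \frac{\sqrt{2\pi}}{\Gamma(\frac12-m)}\,\psi_i\qquad(r\to0).
\]
Compare this with \eqref{local}. Since $|(r\eta)^{m+1/2}|\to\infty$, the existence of the limit forces $v=0$, and then its value gives $c=\sqrt{2\pi}/\Gamma(\frac12-m)$.
\end{proof}

\subsection{The twisted intersection pairing}

\begin{proof}[Proof of Theorem \ref{thm:main}, part b)]
By analytic continuation it suffices to take $\lambda\in\Omega$. For $x,y\in\Sigma$ put
\[
w(x,y):=e^{\lambda(x+y)}x^{m-1/2}y^{-m-1/2},\qquad P(x,y):=w(x,y)\,(Z(x)a,Z(y)b).
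\]
By \eqref{decay} and \eqref{Z-ode}, $P$ and its first derivatives decay exponentially on $\gamma\times\gamma$. When we differentiate $P$ using \eqref{Z-ode}, the terms with $\theta$ cancel because $\theta^T=-\theta$, and we obtain
\[
w\cdot\big(Z(x)a,(\lambda-\E)Z(y)b\big)=\frac{(x\partial_x+y\partial_y+1)P}{x+y}
=\partial_x\Big(\frac{xP}{x+y}\Big)+\partial_y\Big(\frac{yP}{x+y}\Big).
\]
By \eqref{hankel}, the integral of the left side over $\gamma\times\gamma$ is $(2\pi\ii)^2h_m(a,b)$. We integrate over $y$ first. The pole $y=-x$ lies on $\gamma$ only for the two points $x=x_\pm:=x(\pm1/\epsilon)$, which satisfy $x_-=e^{-\pi\ii}x_+$. For every other $x\in\gamma$ the last term integrates to $0$. Therefore
\[
h_m(a,b)=\frac{1}{2\pi\ii}\int_{\gamma\setminus\{x_\pm\}}\Phi'(x)\,dx,\qquad
\Phi(x):=\frac{1}{2\pi\ii}\int_\gamma\frac{xP(x,y)}{x+y}\,dy .
\]
The function $\Phi$ tends to $0$ at both ends of $\gamma$, so the integral of $\Phi'$ is minus the sum of the jumps of $\Phi$ at $x_\pm$. By the residue theorem, $\Phi$ jumps by $xP(x,-x)$ when the pole crosses $\gamma$ from right to left, and by $-xP(x,-x)$ when it crosses back. The point $-x(s)$ lies to the left of $\gamma$ exactly when $|s|<1/\epsilon$ (see Figure \ref{fig}). Thus the jumps are $x_-P(x_-,x_+)$ at $x_-$ and $-x_+P(x_+,x_-)$ at $x_+$, and
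\[
2\pi\ii\,h_m(a,b)=x_+P(x_+,x_-)-x_-P(x_-,x_+).
\]
It remains to apply \eqref{Z-euler}:
\begin{align*}
x_+P(x_+,x_-)&=e^{\pi\ii(m+1/2)}\,(Z(x_+)a,Z(x_-)b)=2\pi\ii\,q\,\langle a,b\rangle,\\
x_-P(x_-,x_+)&=e^{-\pi\ii(m+1/2)}\,(Z(x_+)b,Z(x_-)a)=-2\pi\ii\,q^{-1}\langle b,a\rangle.\qedhere
\end{align*}
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{remark}
The last argument uses only Lemma \ref{le:Z} and Proposition \ref{prop:hankel}, in which $\epsilon\in(0,1)$ may be arbitrary. Hence part b) holds for every Frobenius manifold with a calibration as in Section \ref{sec:dc}, semisimple or not.\qed
\end{remark}

\section{Application to the Dubrovin conjecture}\label{sec:conj}

This section follows the deduction in \cite{CM}, Section 3.5, in condensed form. We claim no novelty for it.

\subsection{Exceptional collections and the Gamma class}

Let $M$ be the quantum cohomology of a smooth projective variety $X$ of dimension $D$, assumed convergent and semisimple. We set the Novikov variables to $1$; by the divisor equation, other values amount to a translation of $t$. Let $\widehat\Gamma^\pm=\prod\Gamma(1\pm\delta)$, where $\delta$ runs over the Chern roots of $TX$. Let $\op{Ch}=\sum_p(2\pi\ii)^p\op{ch}_p$, and let $\overline D\in\{0,1\}$ be the parity of $D$. The maps of Iritani \cite{Ir} and of Cotti--Dubrovin--Guzzetti \cite{CDG} are
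\[
\Psi(F):=(2\pi)^{\frac{1-D}{2}}\,\widehat\Gamma^+\op{Ch}(F),\qquad
\mathfrak A(E):=\ii^{\overline D}(2\pi)^{-\frac D2}\,\widehat\Gamma^-e^{-\pi\ii c_1(X)}\op{Ch}(E).
\]
We have $\widehat\Gamma^+\widehat\Gamma^-=e^{-\pi\ii c_1(X)}\sum_p(2\pi\ii)^p\op{td}_p(X)$. The Hirzebruch--Riemann--Roch formula and Serre duality therefore give
\begin{equation}\label{hrr}
\langle\Psi(F),\Psi(F')\rangle=\chi(F,F'),\qquad
(\Psi(F),\mathfrak A(E))=\sqrt{2\pi}\,\kappa\,\chi(F,E^\vee),
\end{equation}
where $\kappa:=\ii^{\overline D-D}=\pm1$.

Recall that mutations are invertible operations on full exceptional collections (see \cite{Bo}, Section 2). They replace an adjacent pair $(F,F')$ by $(L_FF',F)$ or by $(F',R_{F'}F)$. Up to sign, the classes of the new objects are $[F']-\chi(F,F')[F]$ and $[F]-\chi(F,F')[F']$, respectively. The sign of a class can always be changed by shifting the object.

Let us call two full exceptional collections $(F_i)$ and $(E_i)$ {\em dual} if $\chi(F_i,E_j^\vee)=\kappa\,\delta_{ij}$. Either member of a dual pair can be prescribed. Indeed, given $(F_i)$, the objects $G_j:=L_{F_1}\cdots L_{F_{j-1}}F_j$ form a full exceptional collection $(G_N,\dots,G_1)$. We have $\chi(F_i,G_j)=0$ for $i<j$ because $(G_j,F_1,\dots,F_{j-1})$ is exceptional. We have $\chi(F_i,G_j)=\pm\delta_{ij}$ for $i\geq j$ because $[G_j]\equiv\pm[F_j]$ modulo $[F_1],\dots,[F_{j-1}]$. So we may take for $E_j$ a shift of $G_j^\vee$, and every step of this construction can be reversed.

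\subsection{Reflection vectors and exceptional collections}

A {\em distinguished system} consists of $N$ simple paths in the disk $|\lambda|\leq\lambda^\circ$ from $\lambda^\circ$ to the eigenvalues of $\E$, meeting only at $\lambda^\circ$ and numbered anti-clockwise there. A small perturbation of $(C_1(\eta),\dots,C_N(\eta))$ is an example. An {\em elementary move} interchanges two adjacent paths and composes one of them with the simple loop along the other. Any two distinguished systems are related by homotopies and elementary moves (see \cite{Eb}, Section 5.7). By the {\em reflection vector} of a path we mean $\beta(0)$; it is defined up to sign.

\begin{theorem}[\cite{CM}, Theorem 1.4.2]
Let $\beta_1,\dots,\beta_N$ be the reflection vectors of a distinguished system. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The formulas of the refined Dubrovin conjecture hold: there is a full exceptional collection $(E_1,\dots,E_N)$ with $V_{+,ij}=\chi(E_i,E_j)$ and $C^{-1}e_j=\mathfrak A(E_j)$.
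\item[(ii)] There is a full exceptional collection $(F_1,\dots,F_N)$ with $\beta_i=\Psi(F_i)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that (ii) is preserved by elementary moves. Monodromy acts on $H$ through the fundamental solutions $I^{(m)}$ with integer $m\ll0$, and it preserves $h_0$. By \eqref{local}, the simple loop along the $i$-th path fixes a hyperplane and sends $\beta_i$ to $-\beta_i$. If (ii) holds, then Theorem \ref{thm:main}, b) and \eqref{hrr} give $h_0(\beta_i,\beta_i)=2$ and $h_0(\beta_i,\beta_{i+1})=\chi(F_i,F_{i+1})$. Hence the loop acts by $a\mapsto a-h_0(a,\beta_i)\beta_i$, and an elementary move changes the $\beta_i$ as a mutation changes the $\Psi(F_i)$, up to sign.

We may therefore assume that the paths are the $C_i(\eta)$ and that $\beta_i=b_i$. Whichever of (i) and (ii) is assumed, complete the given collection to a dual pair. Then $(\Psi(F_i),\mathfrak A(E_j))=\sqrt{2\pi}\,\delta_{ij}$. Comparing with \eqref{b}, we see that $\beta_i=\Psi(F_i)$ for all $i$ if and only if $C^{-1}e_j=\mathfrak A(E_j)$ for all $j$. When this holds, Theorem \ref{thm:main}, c) gives $V_+^{-1}=(\chi(F_i,F_j))$. It follows that $[E_j^\vee]=\kappa\sum_kV_{+,kj}[F_k]$, and so $\chi(E_i,E_j)=\chi(E_j^\vee,E_i^\vee)=V_{+,ij}$.
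\end{proof}

\end{document}
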